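# A Short Proof of the Generalized Error Exponents for Small Sample Universal Hypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Meyn determined the optimal error exponents for testing uniformity on $m$ symbols from $n$ samples when $n=o(m)$ and $m=o(n^2)$. Their proof rests on a series of saddle point estimates for contour integrals. This paper gives an elementary proof, based on one Poisson expectation and one birthday-type bound. It covers the whole regime and every total variation radius, and shows the following:

(i) At the normalization $n^2/m$, the error exponents of the coincidence-based test are two explicit Poisson rate functions.

(ii) No test has a better trade-off between the two exponents.

(iii) The same exponents are attained by a class of separable statistics.

## I. Introduction

The aim of this paper is to explain, by elementary means, the exact error exponents for testing uniformity over a large alphabet.

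The problem arises, for example, when a goodness-of-fit test on $[0,1]$ is carried out by dividing the interval into $m$ cells of equal null probability. If $m$ is much larger than the sample size $n$, most cells stay empty. The evidence then lies in the observations that share a cell, and under the null hypothesis there are about $n^2/m$ of them. Huang and Meyn [1] proved that the best error probabilities are exponentially small in $n^2/m$, and they found the region of achievable exponents. We reprove this result.

### A. Related work

The literature can be sorted by mode of analysis.

1. *Sample complexity.* Paninski [2] proposed the coincidence-based test and proved a matching lower bound with a mixture of alternatives. The dependence on the error probability was found, up to constant factors, by Diakonikolas, Gouleakis, Peebles and Price [3]. Kim [4] treats unequal error targets, again up to constant factors.

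2. *Gaussian approximation.* When the alternatives approach the null, sharp constants are given by Gupta and Price [5] for vanishing error probabilities, and by Kipnis [6] for a nonzero limiting risk.

3. *Large deviations.* For alternatives at a fixed distance, the exact exponents are due to [1]. Salgia, Zhao and Tong [7] adapted the saddle point method of [1] to a sequential test.

To our knowledge, the argument in [1] is the only earlier proof of the exact region.

### B. Our contributions

We give a self-contained proof of the main result of [1], which consists of an achievability theorem and a converse (Theorems 1 and 2, here and there). The original proof is simplified in three places.

1. Contour integration is replaced by the observation that the test statistic is monotone in the sample size.

2. Alternatives with heavy symbols, which take two further saddle point analyses in [1], are handled by the monotonicity of one explicit function.

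3. One counting bound gives every lower bound on the error probabilities. It replaces the Gärtner–Ellis theorem, a saddle point analysis of the symbols seen twice, and two separate evaluations of a mixture likelihood ratio.

Theorems 3 and 4 of [1] then follow in a few lines each. We also supply a necessary proviso at one endpoint of the converse.

### C. Overview of the approach

For upper bounds we make the sample size Poisson. Returning to a fixed sample size by conditioning costs a factor of order $\sqrt n$, which is too much when $n^2/m$ grows slowly. This is why [1] turns to contour integrals. For a monotone statistic the cost is only a constant, by a standard device from the study of balls and bins [8, Section 5.4].

For lower bounds we use the *pattern* of the sample [9], which records which observations are equal. Its probability is bounded by a recursion in the style of the Lovász local lemma [10]. The pattern with no repetitions is used in [3] to motivate a lower bound of the right order. The worst-case distributions, and the plan of bounding a mixture likelihood ratio on a chosen event, are taken from [1], which builds on [2].

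### D. Organization of the paper

Section II fixes the model. Section III states the main theorems and identifies the worst-case alternatives. Section IV treats other separable statistics, and Section V concludes. The remaining proofs are in the appendices.

## II. Models and Preliminaries

Let $Z_1,\dots,Z_n$ be i.i.d. on $[m]=\{1,\dots,m\}$, where $m=m(n)$. Fix $\varepsilon\in(0,1)$. The null distribution is the uniform p.m.f. $p$, and the set of alternatives is
$$\mathcal Q_n=\Big\{q:\ \max_{A\subseteq[m]}\big(q(A)-p(A)\big)\ge\varepsilon\Big\}.$$
A test $\phi$ is a sequence of maps $\phi_n:[m]^n\to\{0,1\}$. Its probabilities of false alarm and missed detection are
$$P_F=\mathsf P_p\{\phi_n=1\},\qquad P_M=\sup_{q\in\mathcal Q_n}\mathsf P_q\{\phi_n=0\}.$$
With $r=n^2/m$, its generalized error exponents are
$$J_F(\phi)=-\limsup_{n\to\infty}\frac1r\log P_F,\qquad J_M(\phi)=-\limsup_{n\to\infty}\frac1r\log P_M .$$

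Let $N_j$ be the number of occurrences of the symbol $j$, and let
$$D=D_n=\sum_{j=1}^m N_j\,\mathbb I\{N_j\ge2\}$$
be the number of observations that coincide with another one. The *coincidence-based test* is
$$\phi_n^*=\mathbb I\{D\ge \mathsf E_pD+\tau_n\}.$$
In [1] the same test is written with the statistic $-\sum_j\mathbb I\{N_j=1\}=D-n$.

Asymptotic notation refers to $n\to\infty$ unless stated otherwise. Error terms may have either sign and may depend on fixed parameters.

## III. Generalized Error Exponents

We work throughout in the regime of [1].

**Assumption 1.** $n=o(m)$ and $m=o(n^2)$.

Thus $r\to\infty$, $r=o(n)$ and $n^3/m^2=o(r)$. Define
$$\kappa=\begin{cases}1+4\varepsilon^2,&\varepsilon<1/2,\\ 1/(1-\varepsilon),&\varepsilon\ge1/2,\end{cases}\qquad I(t,c)=\tfrac12\Big(t\log\frac tc-t+c\Big)\quad(t,c>0).$$
As a function of $t$, $I(t,c)$ decreases strictly to $0$ on $(0,c]$ and increases strictly on $[c,\infty)$.

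For $\tau\in[0,\kappa-1]$, the boundary of the achievable region is described in [1, Section III] by
$$\begin{aligned}
J_F^*(\tau)&=\sup_{\theta\ge0}\big\{\theta\tau-\tfrac12(e^{2\theta}-1-2\theta)\big\}=I(1+\tau,1),\\
J_M^*(\tau)&=\sup_{\theta\ge0}\big\{\theta(\kappa-1-\tau)-\tfrac\kappa2(e^{-2\theta}-1+2\theta)\big\}=I(1+\tau,\kappa).
\end{aligned}$$
The suprema are attained at $e^{2\theta}=1+\tau$ and $e^{2\theta}=\kappa/(1+\tau)$, respectively.

**Theorem 1 (Achievability).** *If $\tau_n/r\to\tau\in[0,\kappa-1]$, then*
$$J_F(\phi^*)=J_F^*(\tau),\qquad J_M(\phi^*)=J_M^*(\tau).$$

**Theorem 2 (Converse).** *Let $\tau\in(0,\kappa-1]$. Every test with $J_F(\phi)\ge J_F^*(\tau)$ has $J_M(\phi)\le J_M^*(\tau)$. The same holds for $\tau=0$, provided that*
$$\limsup_{n\to\infty}\frac1r\log(1-P_F)=0.\tag{1}$$

The statement in [1] includes $\tau=0$ without a proviso. One is needed, because the test $\phi_n\equiv1$ has $J_F=0$ and $J_M=\infty$. The endpoint argument in [1] implicitly requires that $P_F$ not tend to $1$. Condition (1) is weaker than this, and Appendix C shows that it is sharp on the exponential scale.

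### A. Rate function and worst-case distributions

For alternatives with bounded likelihood ratio, the exponent depends only on a second moment.

**Theorem 3.** *Let $q=q^{(n)}$ satisfy $\max_jq_j\le\gamma/m$ for a constant $\gamma$, and put $c=\liminf_n m\sum_jq_j^2$. For $\tau\ge0$,*
$$-\limsup_{n\to\infty}\frac1r\log\mathsf P_q\{D\le\mathsf E_pD+\tau r\}=I\big(\min\{1+\tau,c\},\,c\big).$$

For general alternatives we use the truncated second moment
$$K_\gamma(q)=\sum_jq_j\min\{mq_j,\gamma\}.$$
The next lemma shows that truncation at a suitable level loses nothing in the worst case. Put
$$(a,b)=\begin{cases}(1-2\varepsilon,\ 1+2\varepsilon),&\varepsilon<1/2,\\ (0,\ 1/(1-\varepsilon)),&\varepsilon\ge1/2.\end{cases}$$

**Lemma 1.**

(a) *For large $n$ there is $q^*\in\mathcal Q_n$ with $\max_jq_j^*=O(1/m)$ and $m\sum_j(q_j^*)^2\to\kappa$.*

(b) *Every $q\in\mathcal Q_n$ satisfies $K_{2b}(q)\ge\kappa$.*

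*Proof.* (a) Let $w=\min\{1/2,1-\varepsilon\}$ and $m_1=\lfloor wm\rfloor$. Give mass $1/m+\varepsilon/m_1$ to each of the first $m_1$ symbols, and mass $1/m-\varepsilon/(m-m_1)$ to each of the others. Since $m-m_1\ge\varepsilon m$, this is a p.m.f., and it lies in $\mathcal Q_n$. Moreover,
$$m\sum_j(q_j^*)^2=1+\varepsilon^2\Big(\frac m{m_1}+\frac m{m-m_1}\Big)\to1+\frac{\varepsilon^2}{w(1-w)}=\kappa .$$

(b) Choose $A$ with $u:=q(A)\ge p(A)+\varepsilon$. For $y\ge0$ and $0\le\xi\le b$, both $y^2$ and $2by$ are at least $2\xi y-\xi^2$. Apply this to $y=mq_j$, with $\xi=b$ for $j\in A$ and $\xi=a$ otherwise. Averaging over $j$ gives
$$K_{2b}(q)\ge 2a-a^2+(b-a)\big[2u-(a+b)p(A)\big].$$
The bracket is at least $2u-(a+b)(u-\varepsilon)$. This is nonincreasing in $u$ because $a+b\ge2$, so we may replace $u$ by $1$:
$$K_{2b}(q)\ge 2a-a^2+(b-a)\big[2-(a+b)(1-\varepsilon)\big]=\kappa.\qquad\blacksquare$$

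### B. Sketch of the proofs for Theorem 1 and Theorem 2

On the exponential scale, $D/2$ behaves like a Poisson variable with mean $r/2$ under $p$, and with mean $\kappa r/2$ under $q^*$. Upper bounds on its tails come from Markov's inequality. Matching lower bounds come from counting the samples in which no symbol occurs more than twice. Together these give Theorem 1.

For Theorem 2, relabel $q^*$ at random. The likelihood ratio of this mixture to the null depends only on the pattern, and it is at least about $e^{-(\kappa-1)r/2}\kappa^{D/2}$. A test with small $P_F$ must accept most of the event $\{D\ge tr\}$ for $t$ just below $1+\tau$. This alone forces $P_M$ to be as large as claimed.

## IV. Extensions of the Coincidence-Based Test

Fix an integer $L\ge3$ and weights $v_3,\dots,v_L\ge0$. Following [1], consider
$$D^+=D+\sum_{l=3}^{L}v_l\,\#\{j:N_j=l\},\qquad \phi_n^{*+}=\mathbb I\{D^+\ge\mathsf E_pD^++\tau_n\}.$$

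**Theorem 4.** *Theorem 1 holds with $\phi^{*+}$ in place of $\phi^*$.*

## V. Conclusions and Discussions

The exponents found by Huang and Meyn are those of testing $\mathrm{Poisson}(r/2)$ against $\mathrm{Poisson}(\kappa r/2)$. The proof given here makes this comparison directly. We close with two comments.

1. Only an upper bound on the moment generating function is needed, because counting supplies the reverse inequalities. This is what allows the simple form of Poissonization.

2. The paper [1] has further results on Pearson's test, non-uniform nulls and other divergences. They are separate from the exact region, and we have not revisited them.

## Organization of the Appendix

Appendix A bounds the probability of a pattern. Appendix B bounds the tails of $D$ and proves Theorems 1 and 3. Appendix C proves Theorem 2, and Appendix D proves Theorem 4. No result of [1] is used.

## Appendix A. Probabilities of Patterns

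The pattern $\Pi$ of the sample is the partition of $[n]$ in which $i$ and $i'$ share a block exactly when $Z_i=Z_{i'}$. In this appendix $q=q^{(n)}$ satisfies
$$\max_jq_j=O(1/m),\qquad m\sum_jq_j^2\to c.\tag{2}$$
Necessarily $c\ge1$. The main examples are $p$, with $c=1$, and $q^*$, with $c=\kappa$.

**Lemma 2.** *Under (2), every partition $\pi$ of $[n]$ with $n-k$ blocks satisfies*
$$\mathsf P_q\{\Pi=\pi\}\ge e^{-cr/2+o(r)}\Big(\frac{c+o(1)}m\Big)^k,\tag{3}$$
$$\mathsf P_p\{\Pi=\pi\}\le e^{-r/2+o(r)}\Big(\frac{1+o(1)}m\Big)^k.\tag{4}$$
*The error terms do not depend on $\pi$ or $k$.*

*Proof.* Put $s=\sum_jq_j^2$ and $\rho=\max_jq_j$, so that $ns\le n\rho\to0$. Let $\alpha_i$ be the probability that $Z_1,\dots,Z_i$ are distinct, with $\alpha_0=1$. For $1\le i<n$,
$$\alpha_i\ge(1-n\rho)\,\alpha_{i-1},\qquad \alpha_i-\alpha_{i+1}\le is\,\alpha_{i-1}.$$
The first inequality holds because the symbols already seen have total mass at most $n\rho$. For the second, suppose the first repetition occurs at time $i+1$. Then, for some $l\le i$, we have $Z_{i+1}=Z_l$ and the other $i-1$ observations are distinct. These two events are independent, with probabilities $s$ and $\alpha_{i-1}$.

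Combining the inequalities gives $\alpha_{i+1}\ge\alpha_i\big(1-is/(1-n\rho)\big)$. Hence
$$\log\alpha_n\ge-(1+o(1))\binom n2s=-cr/2+o(r).$$

Now reveal the observations block by block, starting with the singleton blocks of $\pi$. These receive distinct symbols with probability at least $\alpha_n$. Consider a later block of size $l\ge2$, and let $U$ be the set of symbols already used. The observations in the block all equal a single symbol outside $U$ with conditional probability
$$\sum_jq_j\big(q_j\mathbb I\{j\notin U\}\big)^{l-1}\ \ge\ \Big(\sum_{j\notin U}q_j^2\Big)^{l-1}\ \ge\ (s-n\rho^2)^{l-1},$$
by Jensen's inequality and $|U|\le n$. The numbers $l-1$ add up to $k$, and $m(s-n\rho^2)\to c$. Multiplying over the blocks proves (3).

For (4), we compute
$$\mathsf P_p\{\Pi=\pi\}=m^{-k}\prod_{i=0}^{n-k-1}\Big(1-\frac im\Big)\le(m-n)^{-k}\prod_{i=0}^{n-1}\Big(1-\frac im\Big)\le(m-n)^{-k}e^{-n(n-1)/(2m)}.\qquad\blacksquare$$

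Let $B_k$ be the event that $k$ symbols occur exactly twice and $n-2k$ symbols occur exactly once. On this event $D=2k$.

**Proposition 1.** *Under (2), if the integers $k=k_n$ satisfy $2k/r\to t>0$, then*
$$\mathsf P_q(B_k)\ge e^{-rI(t,c)+o(r)}.$$

*Proof.* The number of patterns that make up $B_k$ is
$$\frac{n!}{(n-2k)!\,2^k\,k!}\ge\frac{(n-2k)^{2k}}{2^k\,k!}.$$
Since $k=O(r)=o(n)$, inequality (3) gives
$$\mathsf P_q(B_k)\ge e^{-cr/2+o(r)}\,\frac{(cr/2)^k}{k!}.$$
Now substitute $\log k!=k\log k-k+o(k)$ and $k=tr/2+o(r)$. $\blacksquare$

## Appendix B. Proofs of Theorem 1 and Theorem 3

### A. Upper bounds on the tails

**Proposition 2.** *Let $t_n\to t>0$.*

(a) *If $t\ge1$, then $\mathsf P_p\{D\ge t_nr\}\le e^{-rI(t,1)+o(r)}$.*

(b) *Fix $c\ge t$ and $\gamma>0$. Then $\mathsf P_q\{D\le t_nr\}\le e^{-rI(t,c)+o(r)}$, uniformly over all p.m.f.s $q$ with $K_\gamma(q)\ge c$.*

*Proof.* Fix $x>0$. If $X$ is Poisson with mean $\lambda$, then
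$$\mathsf E\,x^{X\mathbb I\{X\ge2\}}=e^{\lambda(x-1)}+(1-x)\lambda e^{-\lambda}=e^{\lambda h(\lambda)},\tag{5}$$
where $h(0)=0$ and
$$h(\lambda)=x-1+\frac1\lambda\log\big(1+(1-x)\lambda e^{-x\lambda}\big)=x-1+\int_0^{(1-x)e^{-x\lambda}}\frac{dy}{1+\lambda y}.$$
Expanding the logarithm gives
$$h(\lambda)=\tfrac12(x^2-1)\lambda+O(\lambda^2)\qquad(\lambda\to0).\tag{6}$$
If $x\le1$, then $h$ is nonincreasing on $[0,\infty)$. Indeed, the integrand and the upper limit of integration are both nonnegative and nonincreasing in $\lambda$.

Extend the sample to an infinite i.i.d. sequence, and let $M$ be an independent Poisson variable with mean $n$. Adding an observation never decreases $D$. Therefore $x^{D_M}\ge x^{D_n}$ on $\{M\ge n\}$ if $x\ge1$, and on $\{M\le n\}$ if $x\le1$. Both events are independent of $D_n$, and by the central limit theorem both have probability at least $1/3$ for large $n$.

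The symbol counts among the first $M$ observations are independent Poisson variables with means $nq_j$. By (5), for large $n$ and every $q$,
$$\mathsf E_qx^{D_n}\le3\,\mathsf E_qx^{D_M}=3\exp\Big\{n\sum_jq_jh(nq_j)\Big\}.\tag{7}$$

For (a), take $x=\sqrt t\ge1$. By (6) and (7),
$$\log\mathsf E_px^D\le\log3+nh(n/m)=\tfrac r2(t-1)+o(r).$$

For (b), take $x=\sqrt{t/c}\le1$. Since $h$ is nonincreasing, we may replace its argument $nq_j$ in (7) by $\frac nm\min\{mq_j,\gamma\}$. This is $O(n/m)$ uniformly in $j$ and $q$, so (6) gives
$$\log\mathsf E_qx^D\le\log3+\tfrac r2(x^2-1)K_\gamma(q)+O(n^3/m^2)\le\tfrac r2(t-c)+o(r).$$

In both cases, Markov's inequality bounds the probability in question by $x^{-t_nr}\,\mathsf E\,x^D$. Substituting the chosen value of $x$ gives the claim. $\blacksquare$

### B. Proof of Theorem 1 and Theorem 3

Both proofs use $\mathsf E_pD=n\big(1-(1-1/m)^{n-1}\big)=r+o(r)$.

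*Proof of Theorem 1.* The test rejects exactly when $D\ge t_nr$, where $t_n\to t=1+\tau\in[1,\kappa]$. Proposition 2 and Lemma 1(b) give
$$P_F\le e^{-rI(t,1)+o(r)},\qquad P_M\le e^{-rI(t,\kappa)+o(r)}.$$
Let $k=\lceil t_nr/2\rceil$. The test rejects on $B_k$ and accepts on $B_{k-1}$. Proposition 1 and Lemma 1(a) give
$$P_F\ge\mathsf P_p(B_k)\ge e^{-rI(t,1)+o(r)},\qquad P_M\ge\mathsf P_{q^*}(B_{k-1})\ge e^{-rI(t,\kappa)+o(r)}.\qquad\blacksquare$$

*Proof of Theorem 3.* The event is $\{D\le t_nr\}$ with $t_n\to t=1+\tau$. It contains $B_k$ for $k=\lfloor\min\{t_n,c\}\,r/2\rfloor$. Apply Proposition 1 along a subsequence on which $m\sum_jq_j^2\to c$. This shows that the exponent is at most $I(\min\{t,c\},c)$.

If $c\le t$, this bound is zero and we are done. If $c>t$, note that $K_\gamma(q)=m\sum_jq_j^2$. Apply Proposition 2(b) with any $c'\in(t,c)$ in place of $c$, and let $c'\uparrow c$. $\blacksquare$

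## Appendix C. Proof of Theorem 2

### A. A lower bound on the likelihood ratio

Let $\bar{\mathsf P}$ be the law of $n$ samples from a uniformly random relabeling of $q^*$. Every relabeling lies in $\mathcal Q_n$, so $P_M\ge\bar{\mathsf P}\{\phi_n=0\}$.

Two sequences with the same pattern differ by a permutation of $[m]$. They are therefore equally likely under $\bar{\mathsf P}$, as they are under $\mathsf P_p$. Also, relabeling does not change the law of $\Pi$. If $z\in[m]^n$ has a pattern $\pi$ with $n-k$ blocks, Lemma 2 thus gives
$$\frac{\bar{\mathsf P}(z)}{\mathsf P_p(z)}=\frac{\mathsf P_{q^*}\{\Pi=\pi\}}{\mathsf P_p\{\Pi=\pi\}}\ge e^{-(\kappa-1)r/2+o(r)}\,(\kappa+o(1))^k,$$
uniformly in $z$.

A block of size $l\ge2$ contributes $l-1$ to $k$ and $l$ to $D$, so $k\ge D/2$. Fix $t>0$, and sum over the sequences with $\phi_n=0$ and $D\ge tr$. Since $\kappa>1$ and $\frac12(t\log\kappa-\kappa+1)=I(t,1)-I(t,\kappa)$, we obtain
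$$P_M\ge e^{r[I(t,1)-I(t,\kappa)]+o(r)}\;\mathsf P_p\{\phi_n=0,\ D\ge tr\}.\tag{8}$$

### B. Proof of Theorem 2

Suppose first that $\tau>0$, and take $t\in(1,1+\tau)$. By Proposition 1 and the hypothesis on $J_F$,
$$\mathsf P_p\{D\ge tr\}\ge e^{-rI(t,1)+o(r)},\qquad P_F\le e^{-rI(1+\tau,1)+o(r)}.$$
The probability on the right of (8) is at least $\mathsf P_p\{D\ge tr\}-P_F$. Since $I(t,1)<I(1+\tau,1)$, this is at least $e^{-rI(t,1)+o(r)}$. Hence $J_M(\phi)\le I(t,\kappa)$. Let $t\uparrow1+\tau$.

Suppose next that $\tau=0$, and take $t\in(0,1)$. Proposition 2(b), with $q=p$ and $c=\gamma=1$, shows that $\mathsf P_p\{D<tr\}$ is exponentially small in $r$. By (1), $\mathsf P_p\{\phi_n=0\}=e^{o(r)}$ along a subsequence. The probability on the right of (8) is then $e^{o(r)}$ along the same subsequence. Hence $J_M(\phi)\le I(t,\kappa)-I(t,1)$. Let $t\uparrow1$. $\blacksquare$

*Remark.* No positive exponential rate can be allowed in (1). For $t\in(0,1)$, the test $\mathbb I\{D\ge tr\}$ has $1-P_F\ge e^{-rI(t,1)+o(r)}$ by Proposition 1. It has $J_M\ge I(t,\kappa)>J_M^*(0)$ by Proposition 2(b) and Lemma 1(b). The rate $I(t,1)$ tends to $0$ as $t\uparrow1$.

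## Appendix D. Proof of Theorem 4

Let $v=\max_lv_l$. We have $0\le\mathsf E_p(D^+-D)\le v\binom n3m^{-2}=o(r)$, so the threshold is again $t_nr$ with $t_n\to1+\tau$. Also $D^+\ge D$, with equality on every $B_k$. The two lower bounds in the proof of Theorem 1 therefore carry over, as does the upper bound on $P_M$.

For the upper bound on $P_F$, note that $D^+\le G:=\sum_jg(N_j)$, where $g(0)=g(1)=0$, $g(2)=2$ and $g(l)=l+v$ for $l\ge3$. Since $g$ is nondecreasing, $G$ is monotone in the sample size, and the inequality in (7) holds for $G$.

Replacing $X\mathbb I\{X\ge2\}$ by $g(X)$ changes the expectation in (5) by $O(\lambda^3)$. Under $p$, this changes the bound on the logarithmic moment generating function by $O(n^3/m^2)=o(r)$. So Proposition 2(a) holds for $G$, and hence for $D^+$. $\blacksquare$
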